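\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\ct}{Cot}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\mathfrak{p}}

\title{Bohr's absolute convergence problem beyond cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carando, Defant and Sevilla-Peris proved that Bohr's strip for the Hardy space $\mathcal{H}_p(X)$ of Dirichlet series in a Banach space $X$ has width $1-1/\ct(X)$, whatever the value of $p$. Cotype also decides what happens at the critical exponent, except possibly in one case: bounded functions and exponent $2$. We show that in this case cotype is the wrong invariant. If $X$ is an infinite dimensional Banach lattice, or has the Gordon--Lewis property or type $2$, then the set of monomial convergence of $H_\infty(\T^\infty,X)$ equals $\ell_2\cap B_{c_0}$ if and only if $X$ has the Orlicz property. As a consequence, the exact solution of Bohr's problem in an infinite dimensional space can depend on $p$. We then consider Bohr's problem for operators, and determine all sequences which occur as the widths of the homogeneous $\mathcal{H}_p$-strips of an operator, $p<\infty$. In particular, these widths can all be $1/2$ while the full strip has width $1$.
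\end{abstract}

\section{Main results and their motivation}

Let $X$ be a complex Banach space and $1\le p\le\infty$. The Hardy space $H_p(\T^\infty,X)$ consists of those $f\in L_p(\T^\infty,X)$ whose Fourier coefficient $\hat f(\alpha)$ vanishes whenever $\alpha$ has a negative entry. Let $\pr=(\pr_j)_j$ be the sequence of primes. Bohr's transform sends $f$ to the Dirichlet series $D=\sum_n a_nn^{-s}$ with $a_{\pr^\alpha}=\hat f(\alpha)$. These series, with the norm of $f$, form the space $\mathcal H_p(X)$. Bohr's absolute convergence problem asks for the number
\[
S_p(X)=\sup_{D\in\mathcal H_p(X)}\sigma_a(D),
\]
where $\sigma_a$ is the abscissa of absolute convergence. For $X=\mathbb C$ it equals $1/2$. This is due to Bohr and to Bohnenblust and Hille \cite{BH} for $p=\infty$, and to Bayart \cite{Ba} for $p<\infty$. In general
\begin{equation}\label{width}
S_p(X)=1-\frac1{\ct(X)},
\end{equation}
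where $\ct(X)$ is the infimum of the cotypes of $X$. Defant, Garc\'ia, Maestre and P\'erez-Garc\'ia \cite{DGMP} proved this for bounded series, and Carando, Defant and Sevilla-Peris \cite{CDS14} for all $p$.

A finer form of the problem asks for the set of monomial convergence
\[
\mon H_p(\T^\infty,X)=\Big\{z\in B_{c_0}\ \Big|\ \sum_\alpha\|\hat f(\alpha)z^\alpha\|<\infty\ \text{ for all } f\in H_p(\T^\infty,X)\Big\},
\]
where $B_{c_0}$ is the open unit ball of $c_0$. For $2\le q<\infty$ and $1/q+1/q'=1$ consider the inclusion
\begin{equation}\label{incl}
\ell_{q'}\cap B_{c_0}\subset\mon H_p(\T^\infty,X).
\end{equation}
By \cite{CDS14} it holds for $q>\ct(X)$ and fails for $q<\ct(X)$. What happens at the critical exponent?

Cotype $q$ is always sufficient. This was shown in \cite{CDS16} for several classes of spaces, and follows in general from the polynomial cotype theorem of Carando, Marceca and Sevilla-Peris \cite{CMS20}. For $p<\infty$, testing \eqref{incl} on linear functions shows that cotype $q$ is necessary. For $p=\infty$ the same test only shows that unconditionally summable sequences in $X$ are absolutely $q$-summable. When $q>2$ this implies cotype $q$, by a theorem of Talagrand \cite{Ta92}. When $q=2$ it is the \emph{Orlicz property}: there is a constant $O\ge1$ such that
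\begin{equation}\label{orlicz}
\Big(\sum_{j=1}^N\|x_j\|^2\Big)^{1/2}\le O\,\max_{\pm}\Big\|\sum_{j=1}^N\pm x_j\Big\|
\qquad\text{for all } x_1,\dots,x_N\in X .
\end{equation}
This is strictly weaker than cotype $2$, even for spaces with a symmetric basis \cite{Ta94}.

So the case $p=\infty$, $q=2$ remains. One might expect that polynomials of higher degree force cotype $2$. Indeed, the usual induction on the degree works with $X$-valued functions, and $L_2(X)$ has the Orlicz property only if $X$ has cotype $2$. Our main result shows that they do not.

Recall from Casazza and Nielsen \cite{CN} that $X$ has the \emph{Gaussian average property} if there is a constant $G$ such that every operator $u:\ell_2^N\to X$ satisfies
\begin{equation}\label{gap}
\Big(\E\Big\|\sum_{j=1}^N g_j\,ue_j\Big\|^2\Big)^{1/2}\le G\,\pi_1(u^*).
\end{equation}
Here the $g_j$ are independent standard Gaussians and $\pi_1$ is the $1$-summing norm. They show that this property passes to subspaces, and that it holds for spaces of type $2$ and for Gordon--Lewis spaces of finite cotype. Every Banach lattice has the Gordon--Lewis property.

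\begin{theorem}\label{MAIN}
Let $X$ be an infinite dimensional Banach space with the Gordon--Lewis property or the Gaussian average property. Then the following are equivalent.
\begin{itemize}
\item[(1)] $X$ has the Orlicz property.
\item[(2)] There is a constant $C$ such that for all $m,N$ every $m$-homogeneous polynomial $P(z)=\sum_{|\alpha|=m}c_\alpha z^\alpha$ from $\mathbb C^N$ to $X$ satisfies
\[
\Big(\sum_{|\alpha|=m}\|c_\alpha\|^2\Big)^{1/2}\le C^m\sup_{z\in\mathbb D^N}\|P(z)\| .
\]
\item[(3)] $\mon H_\infty(\T^\infty,X)=\ell_2\cap B_{c_0}$.
\end{itemize}
\end{theorem}

Hence the independence of $p$ in \eqref{width}, which persists at every critical exponent $q>2$, breaks down at $q=2$. In terms of Dirichlet series this reads as follows.

\begin{corollary}\label{cor}
There is a Banach space $X$ with a symmetric basis such that
\[
\mon H_p(\T^\infty,X)\subsetneq\mon H_\infty(\T^\infty,X)=\ell_2\cap B_{c_0},\qquad 1\le p<\infty .
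\]
Moreover, there is a completely multiplicative sequence $b_n\ge0$ such that $\sum_n\|a_n\|b_n$ is finite for every series in $\mathcal H_\infty(X)$, and infinite for some series in $\bigcap_{p<\infty}\mathcal H_p(X)$.
\end{corollary}

\begin{proof}
Let $X$ be the complexification of Talagrand's space \cite{Ta94}. It is a Banach lattice with the Orlicz property, so Theorem \ref{MAIN} gives the equality. Since $X$ fails cotype $2$, there is a series $f(w)=\sum_jx_jw_j$ which converges in $L_2(\T^\infty,X)$ and has $\sum_j\|x_j\|^2=\infty$. By Kahane's inequality $f\in H_p(\T^\infty,X)$ for all $p<\infty$. Choose a nonnegative $z\in\ell_2\cap B_{c_0}$ with $\sum_j\|x_j\|z_j=\infty$, and put $b_{\pr^\alpha}=z^\alpha$.
\end{proof}

Our second result concerns the version of Bohr's problem in which absolute convergence is measured after applying an operator $v:X\to Y$. Put
\[
S_p(v)=\sup\Big\{\sigma_a\Big(\sum_n(va_n)n^{-s}\Big)\ \Big|\ \sum_na_nn^{-s}\in\mathcal H_p(X)\Big\}.
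\]
Let $S_p^m(v)$ be the same supremum over the $m$-homogeneous series, that is, those supported on the integers with exactly $m$ prime factors, counted with multiplicity. Defant and Sevilla-Peris \cite{DS} studied these numbers for bounded series, and computed them for the inclusions between $\ell_r$-spaces. For the identity of any Banach space the full width is the supremum of the homogeneous ones, and this is how the lower bound in \eqref{width} is obtained. For general operators only a few elementary constraints survive.

\begin{theorem}\label{OPER}
Let $1\le p<\infty$, and let $\theta,\theta_1,\theta_2,\dots$ be real numbers. There is an operator $v\ne0$ between Banach spaces with
\[
S_p(v)=\theta\qquad\text{and}\qquad S_p^m(v)=\theta_m\quad\text{for all }m
\]
if and only if
\begin{equation}\label{law}
\tfrac12\le\theta_1\le\theta_2\le\dots\le\theta\le1
\qquad\text{and}\qquad
m(1-\theta_m)\ \text{ is nondecreasing in } m.
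\end{equation}
In this case there is a single operator with these widths for all $1\le p\le\infty$.
\end{theorem}

The choice $\theta_m=1/2$, $\theta=1$ gives an operator which in each degree has the same strip as the identity of $\ell_2$, and yet has the largest possible full strip. So the method of Bohnenblust and Hille cannot determine $S_p(v)$ in general.

Two questions are not settled here. We do not know whether (1) implies (2) in Theorem \ref{MAIN} for every Banach space; the other implications hold in all infinite dimensional spaces. Nor do we know whether $S_\infty(v)=S_1(v)$ for every operator. Both theorems are proved in Section \ref{proofs}.

\section{Relevant inequalities}

We write $(\varepsilon_j)$ for a sequence of independent random signs, and use four known results.
\begin{itemize}
\item[(A)] The hypercontractive Bohnenblust--Hille inequality \cite{DFOOS}: there is an absolute constant $B\ge1$ such that the coefficients of every scalar $m$-homogeneous polynomial $Q$ have $\ell_{2m/(m+1)}$-norm at most $B^m\sup_{\mathbb D^N}|Q|$.
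\item[(B)] Every $m$-homogeneous polynomial $P$ with values in a Banach space satisfies $\|P\|_{L_r(\T^N)}\le(r/s)^{m/2}\|P\|_{L_s(\T^N)}$ for $1\le s\le r<\infty$. See \cite{Ba} for scalars and \cite{CDS16} in general.
\item[(C)] Two theorems of Maurey and Pisier \cite{MP}. A space which does not contain the spaces $\ell_\infty^n$ uniformly has finite cotype. If $X$ has finite cotype and the $\eta_j$ are independent copies of a symmetric random variable $\eta$ with all moments finite, then $\E\|\sum\eta_jx_j\|\le C(X,\eta)\,\E\|\sum\varepsilon_jx_j\|$ for all finite families in $X$.
\item[(D)] Helson's inequality \cite{He}: for scalar series, $\sum_n|a_n|^2/d(n)\le\|D\|_{\mathcal H_1}^2$, where $d$ is the divisor function.
\end{itemize}
Note that by (C) the Orlicz property implies finite cotype.

The key to Theorem \ref{MAIN} is that a space with the Orlicz property does satisfy the cotype $2$ inequality for those families whose weak $\ell_2$-norms decay like a power of the index, however small the power.

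\begin{proposition}\label{key}
Let $X$ be any Banach space with the Orlicz property. Let $(x_j)_{j\ge1}$ be a finitely supported sequence in $X$ with $\|x_1\|\ge\|x_2\|\ge\dots$. For $k\ge0$ put
\[
I_k=\{j\mid 2^k\le j<2^{k+1}\},\qquad
\sigma_k=\sup_{\xi\in B_{X^*}}\Big(\sum_{j\in I_k}|\xi(x_j)|^2\Big)^{1/2}.
\]
Then for every integer $d\ge1$
\[
\Big(\sum_j\|x_j\|^2\Big)^{1/2}\le C^d\Big(\E\Big\|\sum_j\varepsilon_jx_j\Big\|+\sum_{k\ge0}2^{k/(2d)}\sigma_k\Big),
\]
where $C$ depends only on $X$.
\end{proposition}

We first put \eqref{orlicz} in a probabilistic form, using the symmetrization argument of Gin\'e and Zinn \cite{GZ}.

\begin{lemma}\label{sym}
Suppose that $X$ satisfies \eqref{orlicz}. Then all independent, symmetric and integrable random vectors $Y_1,\dots,Y_N$ in $X$ satisfy
\[
\Big(\sum_j\big(\E\|Y_j\|\big)^2\Big)^{1/2}\le O\Big(4\,\E\Big\|\sum_jY_j\Big\|+\sup_{\xi\in B_{X^*}}\sum_j\E|\xi(Y_j)|\Big).
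\]
\end{lemma}

\begin{proof}
We have $\max_\pm\|\sum\pm x_j\|=\sup_\xi\sum|\re\xi(x_j)|$. So by Minkowski's inequality and \eqref{orlicz} the left side is at most
\[
\E\Big(\sum_j\|Y_j\|^2\Big)^{1/2}\le O\,\E\sup_\xi\sum_j|\re\xi(Y_j)| .
\]
Add and subtract the mean of each summand. The means contribute at most $\sup_\xi\sum_j\E|\xi(Y_j)|$. For the centered part, symmetrization and the contraction principle \cite[Theorem 4.12]{LT} give
\begin{align*}
\E\sup_\xi\sum_j\big(|\re\xi(Y_j)|-\E|\re\xi(Y_j)|\big)
&\le2\,\E\sup_\xi\Big|\sum_j\varepsilon_j|\re\xi(Y_j)|\Big|\\
&\le4\,\E\sup_\xi\Big|\sum_j\varepsilon_j\re\xi(Y_j)\Big| .
\end{align*}
By symmetry the last expression equals $4\,\E\|\sum_jY_j\|$.
\end{proof}

To apply the lemma repeatedly we replace the random signs by random walks. The resulting sum can be cut into any number of identically distributed pieces, and the pieces can be cut again until a typical one contains a single $x_j$.

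\begin{proof}[Proof of Proposition \ref{key}]
Let $(N_j(t))_{t\ge0}$, $j\ge1$, be independent continuous time random walks which start at $0$ and jump at rate one, by $+1$ or $-1$ with equal probability. Define
\[
W_k(t)=\sum_{j\in I_k}N_j(t)x_j,\qquad\varphi_k(t)=t^{-1/2}\,\E\|W_k(t)\| .
\]
The processes $W_k$ are independent, and their increments are independent, stationary and symmetric. Since $\E N_j(t)^2=t$, we have
\begin{equation}\label{weak}
\E|\xi(W_k(t))|\le\sqrt t\,\sigma_k\qquad\text{for all }\xi\in B_{X^*}.
\end{equation}
Moreover, by (C),
\begin{equation}\label{start}
A_0:=\E\Big\|\sum_kW_k(1)\Big\|\le C(X)\,\E\Big\|\sum_j\varepsilon_jx_j\Big\| .
\end{equation}
Write $2^k=n_{k,1}\cdots n_{k,d}$, where each factor is a power of two with $1\le n_{k,i}\le2^{1+k/d}$. For $1\le i\le d$ put
\[
t_{k,i}=\frac1{n_{k,1}\cdots n_{k,i}},\qquad
A_i=\Big(\sum_k\varphi_k(t_{k,i})^2\Big)^{1/2},\qquad
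R=\sqrt2\sum_k2^{k/(2d)}\sigma_k .
\]
Note that $\sum_k\sqrt{n_{k,i}}\,\sigma_k\le R$ for each $i$. We claim that
\begin{equation}\label{rec}
A_i\le O\,(4A_{i-1}+R),\qquad1\le i\le d .
\end{equation}

For $i=1$ we treat all $k$ at once. For each of the finitely many $k$ with $W_k\neq0$, take the increments of $W_k$ over the $n_{k,1}$ equal subintervals of $[0,1]$, and apply Lemma \ref{sym} to the family of all these increments. Their sum is $\sum_kW_k(1)$. The left side of the lemma is $A_1$, and by \eqref{weak} the supremum on the right side is at most $\sum_k\sqrt{n_{k,1}}\,\sigma_k\le R$.

For $i\ge2$ we treat each $k$ separately. Apply Lemma \ref{sym} to the increments of $W_k$ over the $n$ equal subintervals of $[0,t]$, use \eqref{weak}, and divide by $\sqrt t$. This gives
\begin{equation}\label{step}
\varphi_k(t/n)\le O\big(4\varphi_k(t)+\sqrt n\,\sigma_k\big).
\end{equation}
Take $t=t_{k,i-1}$ and $n=n_{k,i}$, and then the $\ell_2$-norm in $k$. This proves \eqref{rec}, and therefore
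\begin{equation}\label{end}
A_d\le(5O)^d(A_0+R).
\end{equation}

It remains to bound $A_d$ from below. Up to time $t_{k,d}=2^{-k}$, the total number of jumps of the $2^k$ walks $N_j$, $j\in I_k$, is a Poisson variable of mean one. With probability $e^{-1}$ there is exactly one jump, and then $W_k(2^{-k})=\pm x_j$ for some $j\in I_k$. Hence
\begin{equation}\label{low}
\varphi_k(2^{-k})^2\ge e^{-2}\,2^k\|x_{2^{k+1}}\|^2\ge\frac1{2e^2}\sum_{j\in I_{k+1}}\|x_j\|^2 .
\end{equation}
Thus $\sum_{j\ge2}\|x_j\|^2\le2e^2A_d^2$. Since $\|x_1\|=\sigma_0$, the proposition follows from \eqref{start} and \eqref{end}.
\end{proof}

For Theorem \ref{OPER} we need finite dimensional spaces in which polynomials of one prescribed degree can have unusually large coefficients. For $M,n\in\mathbb N$ let $E_{M,n}$ be the $M$-fold tensor product $\mathbb C^n\otimes\dots\otimes\mathbb C^n$, with the norm whose unit ball is the absolutely convex hull of the \emph{sign tensors}
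\[
\delta^{(1)}\otimes\dots\otimes\delta^{(M)},\qquad\delta^{(i)}\in\{-1,1\}^n .
\]
We write $\|a\|_\infty$ for the largest modulus of the $n^M$ coordinates of $a$. Clearly $\|a\|_\infty\le\|a\|_{E_{M,n}}$.

\begin{proposition}\label{blocks}
Let $0\le t\le1/2$, $\epsilon>0$ and $x\ge1$. Every $D=\sum_ka_kk^{-s}$ in the unit ball of $\mathcal H_1(E_{M,n})$ satisfies
\begin{equation}\label{all}
\sum_{k\le x}\|a_k\|_\infty\le C_\epsilon\,n^{Mt}x^{1-t+\epsilon}.
\end{equation}
If $D$ is $m$-homogeneous, then also
\begin{equation}\label{hom}
\sum_{k\le x}\|a_k\|_\infty\le C_m\,(Mn)^{mt}x^{1-t}.
\end{equation}
The constants depend only on $\epsilon$ and on $m$, respectively.
\end{proposition}

\begin{proof}
Both estimates hold for $t=0$, because $\|a_k\|_\infty\le1$. By taking geometric means it suffices to prove them for $t=1/2$.

Each coordinate of $D$ lies in the unit ball of the scalar space $\mathcal H_1$. Applying (D) to all $n^M$ coordinates we get
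\[
\sum_{k\le x}\|a_k\|_\infty^2\le n^M\max_{k\le x}d(k).
\]
Now \eqref{all} follows from the Cauchy--Schwarz inequality and the bound $d(k)\le C_\epsilon k^{\epsilon}$.

Let $D$ be $m$-homogeneous, and let $f$ be the corresponding function. After integrating out the variables which belong to primes larger than $x$, we may assume that $f$ is a polynomial. Then $\|f\|_{L_2}\le2^{m/2}$ by (B). For each $k$ choose a unimodular multiple $\xi_k$ of a coordinate functional such that $\xi_k(a_k)=\|a_k\|_\infty$, and put
\[
\Phi(w)=\sum_{|\alpha|=m,\ \pr^\alpha\le x}\overline{w}^{\,\alpha}\,\xi_{\pr^\alpha}\in E_{M,n}^* .
\]
Then
\[
\sum_{k\le x}\|a_k\|_\infty=\int\Phi(w)\big(f(w)\big)\,dw\le2^{m/2}\,\|\Phi\|_{L_2(E_{M,n}^*)} .
\]
The norm of $\Phi(w)$ is the maximum of $|\Phi(w)(\delta)|$ over at most $2^{Mn}$ sign tensors $\delta$. For fixed $\delta$, the function $w\mapsto\Phi(w)(\delta)$ is the conjugate of an $m$-homogeneous polynomial with at most $x$ nonzero coefficients, all unimodular. Hence (B), with $r=2Mn$ and $s=2$, gives
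\[
\|\Phi\|_{L_2(E_{M,n}^*)}\le\Big(\sum_\delta\int|\Phi(w)(\delta)|^r\,dw\Big)^{1/r}\le\sqrt2\,(Mn)^{m/2}\sqrt x .
\]
This is \eqref{hom}.
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{MAIN}]
(1) $\Rightarrow$ (2). The space $X$ has finite cotype, so under either hypothesis it satisfies \eqref{gap}. Below, $C_1$ and $C_2$ denote constants $\ge1$ which depend only on $X$. Assume that $\sup_{\mathbb D^N}\|P\|\le1$, and put
\[
L=\Big(\sum_\alpha\|c_\alpha\|^2\Big)^{1/2}.
\]
List the coefficients as $x_1,x_2,\dots$ in order of decreasing norm, followed by zeros. We estimate the two terms on the right side of Proposition \ref{key}.

For the first term we use the Gaussian average property, as is done in \cite{CMS23} to compare polynomials with sums of independent variables. Define $u$ by $ue_j=x_j$. By (B), every $\xi\in X^*$ satisfies
\[
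\|u^*\xi\|_2=\|\xi\circ P\|_{L_2}\le2^{m/2}\int_{\T^N}|\xi(P(w))|\,dw .
\]
Hence $\pi_1(u^*)\le2^{m/2}$. Since Gaussian averages dominate Rademacher averages up to an absolute constant, \eqref{gap} gives
\[
\E\Big\|\sum_j\varepsilon_jx_j\Big\|\le C_1\,2^{m/2}.
\]

For the second term, note that $\|x_j\|\le L\,2^{-k/2}$ for $j\in I_k$. Every scalar sequence $y$ satisfies
\[
\|y\|_2\le\|y\|_{2m/(m+1)}^{m/(m+1)}\,\|y\|_\infty^{1/(m+1)} .
\]
So (A), applied to the polynomials $\xi\circ P$, yields
\[
\sigma_k\le B^m\big(L\,2^{-k/2}\big)^{1/(m+1)} .
\]
With $d=2(m+1)$ we obtain
\[
\sum_{k\ge0}2^{k/(2d)}\sigma_k\le B^mL^{1/(m+1)}\sum_{k\ge0}2^{-k/(4m+4)}\le8(m+1)B^mL^{1/(m+1)} .
\]

Proposition \ref{key} now gives $L\le C_2^m\big(1+L^{1/(m+1)}\big)$. If $L\ge1$, then the right side is at most $2C_2^m\sqrt L$. So in every case $L\le4C_2^{2m}$, which is (2).

\medskip
(2) $\Rightarrow$ (3). Let $z\in\ell_2\cap B_{c_0}$, and let $f$ be in the unit ball of $H_\infty(\T^\infty,X)$. Split $z=(z',z'')$ after the first $l$ coordinates, with $l$ so large that $C\|z''\|_2\le1/2$. Fix $\beta\in\mathbb N_0^l$ and $m,N$. By the Cauchy inequalities the polynomial
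\[
\sum_{\gamma\in\mathbb N_0^N,\ |\gamma|=m}\hat f(\beta,\gamma)\,w^\gamma
\]
is bounded by $1$ on $\mathbb D^N$. Hence (2) and the Cauchy--Schwarz inequality give
\[
\sum_{\gamma\in\mathbb N_0^N,\ |\gamma|=m}\|\hat f(\beta,\gamma)\|\,|(z'')^\gamma|\le C^m\|z''\|_2^m\le2^{-m}.
\]
Let $N\to\infty$, multiply by $|(z')^\beta|$, and sum over $m$ and $\beta$. We get
\[
\sum_\alpha\|\hat f(\alpha)z^\alpha\|\le2\prod_{j\le l}\frac1{1-|z_j|}<\infty .
\]

Conversely, let $z\in\mon H_\infty(\T^\infty,X)$ and $y\in\ell_2$. By the Dvoretzky--Rogers theorem there is an unconditionally summable sequence $(x_j)$ in $X$ with $\|x_j\|=|y_j|$. The function $\sum_jx_jw_j$ belongs to $H_\infty(\T^\infty,X)$, so $\sum_j|y_jz_j|<\infty$. As $y$ was arbitrary, $z\in\ell_2$.

\medskip
(3) $\Rightarrow$ (1). Let $(x_j)$ be unconditionally summable. Applying (3) to $\sum_jx_jw_j$, we see that $\sum_j\|x_j\|\,|z_j|<\infty$ for every $z\in\ell_2$. Thus $\sum_j\|x_j\|^2<\infty$, and \eqref{orlicz} follows from the closed graph theorem.
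\end{proof}

In the next proof we use two standard facts. If $\sum_{k\le x}\|va_k\|\le Cx^\sigma$ for all $x\ge1$, then the abscissa of absolute convergence of $\sum_k(va_k)k^{-s}$ is at most $\sigma$. Conversely, if $\sigma>\max\{S_p(v),0\}$, then the closed graph theorem provides a constant $C$ such that
\begin{equation}\label{cg}
\sum_{k\le x}\|va_k\|\le x^\sigma\sum_k\|va_k\|k^{-\sigma}\le Cx^\sigma\|D\|_{\mathcal H_p(X)}
\end{equation}
for all $D\in\mathcal H_p(X)$ and $x\ge1$. The same holds for $S_p^m(v)$ and $m$-homogeneous $D$.

\begin{proof}[Proof of Theorem \ref{OPER}]
We first show that \eqref{law} is necessary. The coefficients of a series in $\mathcal H_p(X)$ are bounded, so $\theta\le1$. Clearly $\theta_m\le\theta$, and multiplication by $2^{-s}$ shows that $\theta_m\le\theta_{m+1}$. If $vy\ne0$ and $\epsilon>0$, then $\sum_jy\,\pr_j^{-1/2-\epsilon}\pr_j^{-s}$ lies in $\mathcal H_p(X)$ by Khinchine's inequality. This gives $\theta_1\ge1/2$.

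For the second condition we may assume that $\theta_m<1$. Take $\theta_m<\sigma<1$ and an $(m+1)$-homogeneous $D=\sum_ka_kk^{-s}$ of norm one. For each $j$ the series $\sum_ka_{\pr_jk}\,k^{-s}$ is $m$-homogeneous. Its norm is at most $2$, because its Bohr lift arises from that of $D$ by subtracting the mean in $w_j$ and dividing by $w_j$. Every $k\le x$ with $m+1$ prime factors has a prime factor not exceeding $x^{1/(m+1)}$. So by \eqref{cg}
\[
\sum_{k\le x}\|va_k\|\le2C\sum_{\pr_j\le x^{1/(m+1)}}\Big(\frac x{\pr_j}\Big)^\sigma\le C'x^{\sigma+\frac{1-\sigma}{m+1}} .
\]
Letting $\sigma\to\theta_m$ we obtain $(m+1)(1-\theta_{m+1})\ge m(1-\theta_m)$.

\medskip
Now assume \eqref{law}, and put $t=1-\theta$ and $t_m=1-\theta_m$. Thus $0\le t\le t_m\le1/2$, the sequence $(t_m)$ is nonincreasing, and $(mt_m)$ is nondecreasing. For $M\ge1$ and $\nu\ge0$ define $n=n(M,\nu)$ and $\lambda=\lambda(M,\nu)$ by
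\begin{align*}
n&=2^\nu, & \lambda&=2^{-M}\nu^{-2}\,n^{-Mt_M} & &\text{if }\nu\ge1,\\
n&=2^M, & \lambda&=2^{-M}\,n^{-Mt-\sqrt M} & &\text{if }\nu=0 .
\end{align*}
Let $X$ be the $c_0$-sum of the spaces $E_{M,n}$ over all pairs $(M,\nu)$. Let $Y$ be the $c_0$-sum of the same spaces with the norms $\|\cdot\|_\infty$. Let $v:X\to Y$ be multiplication by $\lambda$ on each summand. Since all widths are nonincreasing in $p$, it suffices to prove upper bounds for $p=1$ and lower bounds for $p=\infty$.

Let $D$ be in the unit ball of $\mathcal H_1(X)$. We bound $\|va_k\|$ by the sum of the norms of its components, and apply Proposition \ref{blocks} to each component of $D$. Since $t\le t_M$, the sum of $\lambda n^{Mt}$ over all pairs is finite. So \eqref{all} gives $\sum_{k\le x}\|va_k\|\le Cx^{1-t+\epsilon}$ for every $\epsilon>0$, and hence $S_1(v)\le\theta$.

If $D$ is $m$-homogeneous, we use the exponent $t_m$ and distinguish three kinds of summands.
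\begin{itemize}
\item For $\nu\ge1$ and $M\le m$ we use \eqref{all}. Here $t_m\le t_M$, so $\lambda n^{Mt_m}\le2^{-M}\nu^{-2}$.
\item For $\nu\ge1$ and $M>m$ we use \eqref{hom}. Here $mt_m\le Mt_M$, so $\lambda(Mn)^{mt_m}\le2^{-M}M^{m/2}\nu^{-2}$.
\item For $\nu=0$ we use \eqref{hom}. Here $\lambda(Mn)^{mt_m}\le2^{-M}M^{m/2}$ as soon as $\sqrt M\ge m/2$.
\end{itemize}
All three contributions are summable. Thus $\sum_{k\le x}\|va_k\|\le Cx^{1-t_m+\epsilon}$, and $S_1^m(v)\le\theta_m$.

For the lower bounds consider, in the summand $E_{M,n}$, the $M$-homogeneous polynomial
\[
f(w)=(w_1,\dots,w_n)\otimes(w_{n+1},\dots,w_{2n})\otimes\dots\otimes(w_{(M-1)n+1},\dots,w_{Mn}).
\]
Splitting each factor into its real and imaginary parts, we see that $\|f(w)\|\le2^M$ on $\T^\infty$. The coefficients of $f$ are the $n^M$ unit vectors, and its Dirichlet polynomial is supported on integers $k\le\pr_{Mn}^M$. So whenever \eqref{cg} applies to it with $p=\infty$, we get
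\begin{equation}\label{test}
\lambda\,n^M\le C\,2^M\,\pr_{Mn}^{M\sigma}.
\end{equation}
Recall that $\log\pr_j/\log j\to1$. Let $\sigma>\max\{S_\infty^m(v),0\}$. Taking $M=m$ and $\nu\to\infty$ in \eqref{test} gives $1-t_m\le\sigma$. Hence $S_\infty^m(v)\ge\theta_m$.

Finally, let $\sigma>\max\{S_\infty(v),0\}$. Take $\nu=0$ in \eqref{test}, pass to logarithms, divide by $M\log n=M^2\log2$, and let $M\to\infty$. This gives $1-t\le\sigma$. Hence $S_\infty(v)\ge\theta$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{MAIN} also determines when the Bohr radii of $X$ behave like those of $\ell_2$. Following Defant, Maestre and Schwarting \cite{DMS}, let $K_n(X)$ be the largest $r\le1$ such that
\[
\sum_\alpha\|c_\alpha\|r^{|\alpha|}\le2\sup_{\mathbb D^n}\|f\|
\]
for all holomorphic $f=\sum_\alpha c_\alpha z^\alpha:\mathbb D^n\to X$. By Dvoretzky's theorem $K_n(X)\le2/\sqrt n$ for every infinite dimensional $X$. We claim that, for $X$ as in Theorem \ref{MAIN}, the radius $K_n(X)$ has order exactly $1/\sqrt n$ if and only if there is a constant $O$ such that
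\begin{equation}\label{flat}
\sum_{j=1}^n\|x_j\|\le O\sqrt n\,\max_\pm\Big\|\sum_{j=1}^n\pm x_j\Big\|
\qquad\text{for all $n$ and all }x_1,\dots,x_n\in X .
\end{equation}

Necessity follows by testing on linear functions. Conversely, \eqref{flat} implies finite cotype by (C). It also suffices for the proof of Lemma \ref{sym} when the $Y_j$ are identically distributed, and therefore it gives \eqref{step}. Iterate \eqref{step} $d$ times, starting from $\varphi_k(1)\le A_0$, and use the first inequality in \eqref{low}. This gives Proposition \ref{key} with $\sup_j\sqrt j\,\|x_j\|$ on the left side.

The proof of (1) $\Rightarrow$ (2) applies unchanged with this supremum as $L$, and shows that $L\le C^m\sup_{\mathbb D^n}\|P\|$. An $m$-homogeneous polynomial in $n$ variables has at most $n^m$ coefficients. Hence
\[
\sum_{|\alpha|=m}\|c_\alpha\|\le2\,(C\sqrt n)^m\sup_{\mathbb D^n}\|P\| ,
\]
and summing over $m$ gives $K_n(X)\ge1/(3C\sqrt n)$. In particular, the space of Corollary \ref{cor} has Bohr radii of the same order as $\ell_2$, although it fails cotype $2$.
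\end{remark}

\end{document}
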